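\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\trivrep}{\mathbf{1}}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title[Foldings, Hecke modules and mod $p$ representations]{Foldings and the comparison of pro-$p$ Iwahori-Hecke modules with mod $p$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Abe's equivalence between certain modules of pro-$p$ Iwahori-Hecke algebras and certain modulo $p$ representations.
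It uses no classification theorem and also applies to modules of infinite dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$.
Fix a pro-$p$ Iwahori subgroup $I$ and a coefficient field of characteristic $p$, and put $X=\cInd_I^G\trivrep$ and $\cH=\End_G(X)$.
The functor $\pi\mapsto\pi^I$ from smooth representations to right $\cH$-modules has the left adjoint $M\mapsto M\otimes_\cH X$.
For complex coefficients and an Iwahori subgroup, Borel~\cite{Borel} showed that the analogous functors identify Hecke modules with the representations generated by their invariants.

In characteristic $p$, Ollivier~\cite{Ollivier} proved such a result for $\mathrm{GL}_2(\mathbb{Q}_p)$ and found counterexamples over other fields.
Kozio\l~\cite{Koziol} has shown that it fails for every split group other than a torus if $p>7$ and $F\ne\mathbb{Q}_p$.
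The situation improves after inverting certain central elements $z_\lambda$ of $\cH$.
This was discovered by Ollivier and Schneider~\cite{OS} for $\mathrm{SL}_2(F)$.
For any $G$, Abe~\cite[Theorem~4.1, Corollary~4.2]{Abe} proved that the two functors are equivalences between the following categories.
\begin{itemize}
\item The finite-dimensional $\cH$-modules on which the $z_\lambda$ are invertible.
\item The representations of finite length which are generated by their $I$-invariants and whose irreducible subquotients all occur in principal series.
\end{itemize}
His proof starts from the case of simple modules, which rests on the classification theorems \cite{AHHV,AbeHecke} and on \cite{AHV}.
The induction on the length requires the injectivity of $M\to M\otimes_\cH X$ \cite[Theorem~3.5]{Abe}.
This is obtained through a chain of reductions involving parabolic induction for Hecke modules, the Satake transform and representations compactly induced from a special parahoric subgroup.

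The aim of this paper is to give a direct proof which needs none of these results.
We use only the standard decompositions of $G$, the defining relations of $\cH$ and Vign\'eras' formula for $z_\lambda$.
We show that
\[
M\xrightarrow{\ \sim\ }(M\otimes_\cH X)^I
\]
for \emph{every} module $M$ on which the $z_\lambda$ are invertible (Theorem~\ref{thm:main}), and we deduce Abe's equivalence (Corollary~\ref{cor:finite}).

Here is an outline.
Let $\tH$ and $\tX$ be the localizations of $\cH$ and $X$ at the $z_\lambda$, and let $U$ be the unipotent radical of a minimal parabolic subgroup.
The space $Y$ of $U$-coinvariants of $X$ is essentially the vector space on the alcoves of an apartment.
\begin{itemize}
\item The algebra $\tH$ acts faithfully on $Y$, and the inclusion $\tH\subset\End(Y)$ has an obvious extension $\Phi\colon\tX\to\End(Y)$.
\item The foldings of the apartment belong to $\tH$. This is the key point.
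\item A three-term relation then shows that $\Phi$ has values in $\tH$. So it gives a retraction $\rho\colon M\otimes_\cH X\to M$. The same relation shows that if $\rho$ kills an $I$-invariant vector, it kills all its $G$-translates.
\item By the Bruhat decomposition, such a vector is zero.
\end{itemize}
These steps occupy Section~\ref{sec:retraction}, and Section~\ref{sec:Theorem} draws the conclusions.

Several ideas come from earlier work.
The plan of splitting $\cH\subset X$ and testing $M\otimes_\cH X$ against Hecke-linear forms on $X$ is that of \cite[Section~1]{OS}.
Grosse-Kl\"onne~\cite{GK} computed the invariants of generalized Steinberg representations by embedding them into spaces of functions on an Iwahori subgroup (see also \cite{Ly}), and $\rho$ gives such an embedding for $M\otimes_\cH X$.
The embedding into a universal principal series and its filtration by Bruhat cells are used in \cite{AHHV,Abe}.
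The module $Y$ is a version of Lusztig's periodic module~\cite{Lusztig}, and our three-term relation is modelled on the relations between modular symbols~\cite{AR}.
Finally, Lemma~\ref{lem:folding} has a counterpart in characteristic zero, due to Hivert, Schilling and Thi\'ery~\cite{HST}: the level zero image of an affine $0$-Hecke algebra contains the finite Weyl group.

\section{Notation and Preliminaries}\label{sec:Preliminaries}
Let $C$ be any field of characteristic $p$.
Representations are smooth and over $C$, so a nonzero representation of a pro-$p$ group has a nonzero fixed vector.
We write group actions on the right: $fg$ means $g^{-1}f$.
Algebraic groups are identified with their groups of $F$-points.
The structure theory recalled below can be found in \cite{BT} and \cite[Section~3]{VigI}.

Let $S$ be a maximal split torus with centralizer $Z$ and normalizer $N$.
Let $B=ZU$ and $Z\overline U$ be opposite minimal parabolic subgroups.
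Let $\Sigma=\Sigma^+\sqcup\Sigma^-$ be the set of indivisible roots of $S$, and $U_\alpha$ the root group of $\alpha\in\Sigma$.
Fix an alcove $\mathbf A_0$ in the reduced apartment of $S$, and let $I$ be its pro-$p$ Iwahori subgroup.
Let $Z^0$ be the parahoric subgroup of $Z$, and put
\begin{gather*}
Z^1=Z\cap I,\qquad Z_\kappa=Z^0/Z^1,\qquad \Lambda(1)=Z/Z^1,\\
W(1)=N/Z^1,\qquad W=N/Z^0,\qquad W_0=N/Z.
\end{gather*}
We use the same letter for an element of $N$ and its image in $W(1)$.
Let $S_\aff\subset W$ be the set of reflections in the walls of $\mathbf A_0$, and $\ell$ the length function.
The apartment is an affine space under a real vector space $V$, and $\mu\in\Lambda(1)$ acts on it as the translation by a vector $\nu(\mu)$.
The group $W(1)$ acts on $V$ and $\Sigma$ through $W_0$.
We have
\begin{equation}\label{eq:decompositions}
G=\bigsqcup_{x\in W(1)}IxI=\bigsqcup_{x\in W(1)}IxU,\qquad
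I=(I\cap n\overline Un^{-1})Z^1(I\cap nUn^{-1})
\end{equation}
for any $n\in N$.

The fixed points of $u\in U_\alpha\setminus\{1\}$ in the apartment form a half-apartment $a(u)=\{\alpha+r\ge0\}$, which is said to have gradient $\alpha$.
We have $u\in I$ if and only if $\mathbf A_0\subset a(u)$.
Moreover
\begin{equation}\label{eq:m(u)}
u=v'\,m(u)\,v,\qquad v,v'\in U_{-\alpha},\quad m(u)\in N,
\end{equation}
where $m(u)$ lifts the reflection in the boundary of $a(u)$, and $a(v)=a(v')$ is the half-apartment opposite to $a(u)$.

For $s\in S_\aff$, let $a_s$ be the half-apartment which contains $\mathbf A_0$ and is bounded by the wall of $s$, and let $\alpha_s$ be its gradient.
Let $\mathcal V_s$ be the set of $v\in U_{-\alpha_s}\setminus\{1\}$ such that $a(v)$ is opposite to $a_s$.
If $\ts\in N$ lifts $s$, then $I\ts I=\bigsqcup_uI\ts u$, where $u$ runs through $q_s$ elements of $I\cap U_{\alpha_s}$ and $q_s>1$ is a power of $p$.
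One of these elements is $1$, and the others satisfy $a(u)=a_s$.
Applying \eqref{eq:m(u)} to them, we get
\begin{equation}\label{eq:cosets}
I\ts I=I\ts\sqcup\bigsqcup_{u\ne1}It_uv_u,\qquad t_u=\ts\, m(u)\in Z^0,\quad v_u\in\mathcal V_s.
\end{equation}

For $x\in W(1)$, let $\Sigma(x)$ be the set of gradients of the half-apartments which contain $\mathbf A_0$ but not $x^{-1}\mathbf A_0$.
Equivalently, $\alpha\in\Sigma(x)$ if and only if $I\cap U_\alpha\not\subset x^{-1}Ix$.
We have $\Sigma(\ts)=\{\alpha_s\}$, and
\begin{equation}\label{eq:inversions}
\Sigma(x'x)=\Sigma(x)\cup x^{-1}\Sigma(x')\quad\text{if $\ell(x'x)=\ell(x')+\ell(x)$.}
\end{equation}
Also, $\alpha_s\in\Sigma(x)$ if and only if $\ell(xs)<\ell(x)$.
For $\mu\in\Lambda(1)$ we have $\Sigma(\mu)=\{\alpha\mid\langle\nu(\mu),\alpha\rangle>0\}$.

The space $X$ has the basis $[Ig]$ indexed by $I\backslash G$, with $[Ig]g'=[Igg']$.
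We identify $\cH$ with $X^I$, the algebra of compactly supported $I$-biinvariant functions, which acts on $X$ by left convolution.
The characteristic functions $T_x$ of the cosets $IxI$ form a basis of $\cH$, and $T_x[Ig]=\sum_{Ig'\subset IxI}[Ig'g]$.
In the notation of \eqref{eq:cosets}, put $c_{\ts}=\sum_{u\ne1}T_{t_u}\in C[Z_\kappa]\subset\cH$ and $T_{\ts}^*=T_{\ts}-c_{\ts}$.
We use the following results of Vign\'eras.
\begin{enumerate}
\item[(H1)] There is a basis $\{T_x^*\}$ of $\cH$ which extends this definition, with $T_x^*=T_x$ if $\ell(x)=0$.
If $\ell(x'x)=\ell(x')+\ell(x)$, then $T_{x'x}=T_{x'}T_x$ and $T^*_{x'x}=T^*_{x'}T^*_x$.
We have $T_{\ts}T_{\ts}^*=0$ \cite[Section~4]{VigI}.
\item[(H2)] If $\ts=m(v)^{-1}$ with $v\in\mathcal V_s$, then $-c_{\ts}$ is an idempotent, namely the average over a subgroup of $Z_\kappa$.
See \cite[Theorem~2.2, Proposition~4.4]{VigI}, recalled in \cite[3.1]{AHV}, where such lifts are called admissible.
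\end{enumerate}

Write $x\in W(1)$ as
\begin{equation}\label{eq:reduced}
x=\omega\ts_l\dotsm\ts_1,\qquad \ell(\omega)=0,\quad l=\ell(x),
\end{equation}
and put $\beta_j=(\ts_{j-1}\dotsm\ts_1)^{-1}\alpha_{s_j}$.
Then $\Sigma(x)=\{\beta_1,\dots,\beta_l\}$.
If $x\in\Lambda(1)$ and $P\subset\Sigma$ is a positive system, put $E_P(x)=T_\omega A_l\dotsm A_1$, where $A_j=T_{\ts_j}$ if $\beta_j\in P$ and $A_j=T_{\ts_j}^*$ otherwise.
This is the alcove walk element of \cite[Section~5]{VigI} for the spherical orientation attached to $P$.
\begin{enumerate}
\item[(H3)] For $\lambda\in\Lambda(1)$, the sum $z_\lambda=\sum_\mu E_P(\mu)$ over the $W(1)$-conjugates $\mu$ of $\lambda$ is central in $\cH$ and does not depend on $P$ \cite[Theorem~1.2 and Section~2]{VigII}.
\end{enumerate}

\section{The category $\mathcal C$ and a retraction}\label{sec:retraction}
\subsection{The category $\mathcal C$}
Fix a uniformizer $\varpi$ of $F$, and let $\Lambda_S(1)$ be the image of $\{\chi(\varpi)\mid\chi\in X_*(S)\}$ in $\Lambda(1)$.
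It is a central subgroup of finite index, and it is $W(1)$-equivariantly isomorphic to $X_*(S)$.
Hence each $W(1)$-orbit in $\Lambda_S(1)$ contains exactly one $\lambda$ which is anti-dominant, meaning that $\nu(\lambda)$ is anti-dominant.

\begin{defn}[{\cite[Definition~3.1]{Abe}}]
We denote by $\mathcal C$ the category of right $\cH$-modules on which every $z_\lambda$ with $\lambda\in\Lambda_S(1)$ acts bijectively.
\end{defn}

Let $\tH$ be the localization of $\cH$ at these central elements, and put $\tX=\tH\otimes_\cH X$.
Then $\mathcal C$ is the category of right $\tH$-modules, and $M\otimes_\cH X=M\otimes_{\tH}\tX$ for $M\in\mathcal C$.

\subsection{Theorem}
The rest of this section is devoted to the following result.

\begin{thm}\label{thm:retraction}
There is a homomorphism of left $\tH$-modules $\Phi\colon\tX\to\tH$ with $\Phi([I])=1$ which has the following properties.
\begin{enumerate}
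\item For each $g\in G$, there are finitely many $i_k\in I$ and $h_k\in\tH$ such that
\begin{equation}\label{eq:translate}
\Phi(\xi g)=\sum_k\Phi(\xi i_k)h_k\qquad\text{for all $\xi\in\tX$.}
\end{equation}
\item For $M\in\mathcal C$, define $\rho\colon M\otimes_\cH X\to M$ by $\rho(m\otimes\xi)=m\Phi(\xi)$.
If $f\in M\otimes_\cH X$ satisfies $\rho(fg)=0$ for all $g\in G$, then $f=0$.
\end{enumerate}
\end{thm}

\subsection{The module $Y$}
Let $R=C[\Lambda(1)]=\bigoplus_\mu C\tau_\mu$ be the group ring.
Let $Y=C[I\backslash G/U]$ be the space of $U$-coinvariants of $X$, let $\pr\colon X\to Y$ be the projection, and put $y_g=\pr([Ig])$.
By \eqref{eq:decompositions}, the $y_n$ with $n\in W(1)$ form a basis of $Y$.
The right action of $Z$ is trivial on $Z^1$ and is given by $y_n\tau_\mu=y_{n\mu}$.
Thus $Y$ is an $(\cH,R)$-bimodule which is free of rank $\#W_0$ over $R$.

For $s\in S_\aff$, let $Y_s^{\pm}$ be the span of the $y_n$ with $n^{-1}\alpha_s\in\Sigma^{\pm}$.
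We have
\begin{equation}\label{eq:action}
\begin{aligned}
T_{\ts}y_n&=0,& T^*_{\ts}y_n&=-c_{\ts}y_n&&\text{if $y_n\in Y_s^+$,}\\
T_{\ts}y_n&=y_{\ts n}+c_{\ts}y_n,& T^*_{\ts}y_n&=y_{\ts n}&&\text{if $y_n\in Y_s^-$.}
\end{aligned}
\end{equation}
Indeed, in the first case $n^{-1}U_{\alpha_s}n\subset U$, so $T_{\ts}y_n=\sum_uy_{\ts un}=q_sy_{\ts n}=0$.
In the second case $n^{-1}U_{-\alpha_s}n\subset U$, and we use \eqref{eq:cosets}.
If $\ell(\omega)=0$, then $T_\omega y_n=y_{\omega n}$.

For $n\in W(1)$, put
\[
\Gamma_n=\{x\in W(1)\mid n^{-1}\Sigma(x)\subset\Sigma^-\}.
\]
For $x\in W(1)$, let $D(x)\subset V$ be the open convex cone on which all $\alpha\in\Sigma(x)$ are negative.
Then $x\in\Gamma_n$ if and only if $D(x)$ contains the image under $n$ of the open dominant chamber.
The cone $D(x)$ is not empty, since it contains any vector from an interior point of $\mathbf A_0$ to an interior point of $x^{-1}\mathbf A_0$.
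Hence every $x$ lies in some $\Gamma_n$.

\begin{lem}\label{lem:cone}
Let $n\in W(1)$.
\begin{enumerate}
\item If $x\in\Gamma_n$, then $T_x^*y_n=y_{xn}$.
\item If $\lambda\in\Lambda_S(1)$ is anti-dominant, then $z_\lambda y_n=y_n\tau_\lambda$.
\item An element $h\in\cH$ kills $y_n$ if and only if the function $h$ vanishes on $\Gamma_n$.
\end{enumerate}
\end{lem}
\begin{proof}
In the notation of \eqref{eq:reduced}, $y_{\ts_{j-1}\dotsm\ts_1n}$ lies in $Y_{s_j}^-$ if and only if $n^{-1}\beta_j\in\Sigma^-$.
So (1) follows from \eqref{eq:action}.

For (2), take $P=n\Sigma^+$ in (H3).
If $\mu\in\Gamma_n$, then $E_P(\mu)y_n=T_\mu^*y_n=y_{\mu n}$.
Otherwise, the first factor $A_j$ with $\beta_j\in P$ is $T_{\ts_j}$ and it is applied to an element of $Y_{s_j}^+$, so $E_P(\mu)y_n=0$.
The only conjugate of $\lambda$ in $\Gamma_n$ is $n\lambda n^{-1}$, which gives (2).

If $x\in\Gamma_n$, then \eqref{eq:action} also gives $T_xy_n\in y_{xn}+\sum_{\ell(x')<\ell(x)}Cy_{x'n}$.
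These vectors are linearly independent.
To prove (3), it remains to show that $T_xy_n=0$ for $x\notin\Gamma_n$.
Put
\[
I^-=I\cap n\overline Un^{-1},\quad I^+=I\cap nUn^{-1},\quad J=I\cap x^{-1}Ix,\quad J^\pm=J\cap I^\pm.
\]
The Iwahori decompositions of $I$ and $x^{-1}Ix$ give $J=J^-Z^1J^+$.
For $i\in I$, let $\theta(i)$ be the class of $IxinU$ in $\mathbb Q[I\backslash G/U]$.
The function $\theta$ is left $J$-invariant and right $Z^1I^+$-invariant.
The normalized Haar measure of $I$ is the product of those of $I^-$ and $Z^1I^+$.
Therefore $[I:J]=[I^-:J^-][I^+:J^+]$ and
\[
\sum_{i\in J\backslash I}\theta(i)=[I:J]\int_I\theta=[I:J]\int_{I^-}\theta=[I^+:J^+]\sum_{i\in J^-\backslash I^-}\theta(i).
\]
The left hand side reduces to $T_xy_n$ modulo $p$.
If $x\notin\Gamma_n$, then $J^+\ne I^+$, so $[I^+:J^+]$ is divisible by $p$.
\end{proof}

By (3), $\cH$ acts faithfully on $Y$.
By (2), the $z_\lambda$ with $\lambda\in\Lambda_S(1)$ act bijectively.
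From now on we regard $\tH$ as a subalgebra of $\End_R(Y)$, and we extend $\pr$ to an $\tH$-linear map $\tX\to Y$.

For $\xi\in\tX$, define $\widehat\xi\colon G\to Y$ by $\widehat\xi(g)=\pr(\xi g)$.
This function is locally constant, and $\widehat\xi(gtu)=\widehat\xi(g)\tau_t$ for $t\in Z$ and $u\in U$.

\begin{lem}\label{lem:transform}
If $\xi\in\tX$ and $\widehat\xi=0$, then $\xi=0$.
\end{lem}
\begin{proof}
Clearing denominators, we may assume $\xi\in X$.
The elements $\xi\in X$ with $\widehat\xi=0$ form a subrepresentation.
It contains no nonzero element of $X^I=\cH$, because $\widehat h(n)=hy_n$ for $h\in\cH$ and $n\in N$.
Hence it is zero.
\end{proof}

Now define
\[
\Phi\colon\tX\to\End_R(Y),\qquad \Phi(\xi)y_n=\widehat\xi(n)\quad(n\in N).
\]
This map is left $\tH$-linear, and $\Phi(h)=h$ for $h\in\cH$.
Put $\phi_g=\Phi([Ig])$, so that $\phi_gy_n=y_{gn}$ for $n\in N$.
Note that $\Phi(\xi n)=\Phi(\xi)\phi_n$ for $n\in N$.

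\subsection{Foldings}
Let $v\in\mathcal V_s$.
By \eqref{eq:m(u)}, we have $v=u_1m(v)u_2$ with $u_1,u_2\in I\cap U_{\alpha_s}$.
Hence
\begin{equation}\label{eq:folding}
\phi_vy_n=\begin{cases}y_n&\text{if $y_n\in Y_s^-$,}\\ y_{m(v)n}&\text{if $y_n\in Y_s^+$.}\end{cases}
\end{equation}
Thus $\phi_v$ folds $Y$ onto $Y_s^-$.
The operator $T_{\ts}^*$ moves $Y_s^-$ onto $Y_s^+$, and we first show that $\tH$ can move it back.

\begin{lem}\label{lem:inverse}
For any lift $\ts$ of $s\in S_\aff$, there is $h\in\tH$ such that $hT_{\ts}^*$ is the identity on $Y_s^-$.
\end{lem}
\begin{proof}
Let $\cH'$ be the span of the $T_x$ with $\ell(xs)>\ell(x)$.
For such $x$, we have $T_xT_{\ts}^*=T_{x\ts}-T_xc_{\ts}$.
So any $b\in\cH$ is uniquely of the form $b'+b''T_{\ts}^*$ with $b',b''\in\cH'$, and $b'(x)$ depends only on the values of $b$ on $xZ_\kappa\cup x\ts Z_\kappa$.
Since $\cH=\cH'+\cH'T_{\ts}$ and $T_{\ts}T_{\ts}^*=0$, we have $b'=0$ for all $b\in\cH T_{\ts}^*$.

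Take an anti-dominant $\lambda\in\Lambda_S(1)$ with $\nu(\lambda)$ regular, and put $z=z_\lambda$.
We prove that $z'$ kills $Y_s^-$; then $h=z^{-1}z''$ has the required property.
By Lemma~\ref{lem:cone}~(3), it is enough to show that $z'(x)=0$ whenever $\ell(xs)>\ell(x)$ and $x\in\Gamma_n$ for some $n$ with $n^{-1}\alpha_s\in\Sigma^-$.

The last condition implies that $\alpha_s$ is negative at some point of $D(x)$.
By \eqref{eq:inversions}, we have $D(x\ts)=\{\alpha_s<0\}\cap sD(x)$.
This set is not empty, so $\alpha_s$ is also positive at some point of $D(x)$.
By convexity, $\alpha_s$ vanishes at some $\eta\in D(x)$.
Since $s\eta=\eta$, the points near $\eta$ with $\alpha_s<0$ lie in $D(x)\cap D(x\ts)$.
Hence there is $n_1\in W(1)$ such that $\Gamma_{n_1}$ contains $xZ_\kappa\cup x\ts Z_\kappa$, and necessarily $n_1^{-1}\alpha_s\in\Sigma^-$.

Put $\mu=n_1\lambda n_1^{-1}\in\Gamma_{n_1}$.
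By Lemma~\ref{lem:cone}~(1) and~(2), $z-T_\mu^*$ kills $y_{n_1}$.
So $z$ and $T_\mu^*$ agree on $\Gamma_{n_1}$ by Lemma~\ref{lem:cone}~(3), and $z'(x)=(T_\mu^*)'(x)$.
As $\nu(\lambda)$ is regular, we have $\langle\nu(\mu),\alpha_s\rangle>0$.
Therefore $\ell(\mu s)<\ell(\mu)$ and $T_\mu^*\in\cH T_{\ts}^*$.
We get $z'(x)=0$.
\end{proof}

\begin{lem}\label{lem:folding}
We have $\phi_v\in\tH$ for all $s\in S_\aff$ and $v\in\mathcal V_s$, and $\phi_n\in\tH$ for all $n\in N$.
\end{lem}
\begin{proof}
Put $\ts=m(v)^{-1}$ and $e=-c_{\ts}$.
By (H2), $e$ is an idempotent of $C[Z_\kappa]$; it preserves $Y_s^+$ and $Y_s^-$.
Take $h$ as in Lemma~\ref{lem:inverse} and put $Q=hT_{\ts}^*$.
By \eqref{eq:action}, $h$ agrees with $\phi_{m(v)}$ on $Y_s^+$.
So $Q$ is the identity on $Y_s^-$ and agrees with $\phi_{m(v)}e$ on $Y_s^+$.
It follows that $(1-Q)(1-e)$ is zero on $Y_s^-$ and agrees with $1-e$ on $Y_s^+$.
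Comparing with \eqref{eq:folding}, we get
\[
\phi_v=Q+h(1-Q)(1-e)\in\tH.
\]

Next, \eqref{eq:cosets} gives $\phi_{\ts}=T_{\ts}-\sum_{u\ne1}T_{t_u}\phi_{v_u}\in\tH$.
If $\ell(\omega)=0$, then $\phi_\omega=T_\omega$.
Since $n\mapsto\phi_n$ is multiplicative on $N$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:retraction}~(1)}
Let $\mathcal G$ be the set of $g\in G$ for which an identity \eqref{eq:translate} holds in $\End_R(Y)$, with $i_k\in I$ and $h_k\in\tH$.
It contains $1$ and is stable under left multiplication by $I$.
By Lemma~\ref{lem:folding}, it is stable under right multiplication by $N$.

For $v=u_1m(v)u_2\in\mathcal V_s$ as above, we have the three-term relation
\begin{equation}\label{eq:three}
\Phi(\xi v)=\Phi(\xi)+\Phi(\xi u_1)(\phi_v-1).
\end{equation}
Indeed, both sides send $y_n\in Y_s^-$ to $\widehat\xi(n)$.
If $y_n\in Y_s^+$, then $\widehat\xi(u_1n)=\widehat\xi(n)$, and both sides send $y_n$ to $\widehat\xi(u_1m(v)n)$.
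Hence $\mathcal V_s\subset\mathcal G$ by Lemma~\ref{lem:folding}.
Since $Z^0$ normalizes $\mathcal V_s$, \eqref{eq:cosets} now gives $I\ts I\subset\mathcal G$.

If $gI\subset\mathcal G$ and $g'\in\mathcal G$, then $gg'\in\mathcal G$: apply the identity for $g'$ to $\xi g$.
We have $I\omega I=I\omega\subset\mathcal G$ if $\ell(\omega)=0$, and $Ix\ts I=(IxI)(I\ts I)$ if $\ell(xs)>\ell(x)$.
By induction on the length, $\mathcal G=G$.

Taking $\xi=[I]$ in \eqref{eq:translate}, we get $\phi_g=\sum_kh_k\in\tH$ for all $g\in G$.
So $\Phi$ has values in $\tH$, and (1) is proved.
\qed

\subsection{Filtrations}
Enumerate $W_0$ by non-decreasing length, and let $n_1,\dots,n_r\in N$ be lifts of its elements.
Put
\[
G_k=\bigcup_{j\le k}Bn_jB,\qquad Y_k=\bigoplus_{j\le k}y_{n_j}R,\qquad U^{(k)}=U\cap n_k\overline Un_k^{-1},
\]
with $G_0=\emptyset$ and $Y_0=0$.
Recall that $G/B$ is compact, that $G_k$ is closed, and that $u\mapsto un_kB$ is a homeomorphism of $U^{(k)}$ onto $Bn_kB/B$ \cite{BoT}.

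\begin{lem}\label{lem:cells}
Let $1\le k\le r$.
\begin{enumerate}
\item If $g\in G_k$, then $y_g\in Y_k$. If $u\in U^{(k)}\setminus I$, then $y_{un_k}\in Y_{k-1}$.
\item There is $\epsilon_k\in\tH$ which kills $Y_{k-1}$ and satisfies $\epsilon_ky\in y+Y_{k-1}$ for all $y\in Y_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:decompositions}, we have $g\in\bar un_jB$ for some $j$ and some $\bar u\in I\cap n_j\overline Un_j^{-1}$.
Then $y_g\in y_{n_j}R$.
Choose $t\in S$ such that $t^m\bar ut^{-m}\to1$ as $m\to\infty$.
Then $t^mgB\to n_jB$, so $n_j\in G_k$ and $j\le k$.
If $g=un_k$ with $u\in U^{(k)}$ and $j=k$, then $u=\bar u\in I$, since $\overline U\cap B=1$.

(2) For $\alpha\in\Sigma^+$, choose $u_\alpha\in U_\alpha\setminus I$ and put $\psi_\alpha=\phi_{u_\alpha}\in\tH$.
If $n_j^{-1}\alpha\in\Sigma^+$, then $\psi_\alpha y_{n_j}=y_{n_j}$.
Otherwise $u_\alpha\in U^{(j)}$, and $\psi_\alpha y_{n_j}\in Y_{j-1}$ by (1).
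An element of $W_0$ is determined by its inversions.
Hence the product, taken in any order,
\[
\delta=\prod_{\alpha\in\Sigma^+\cap n_k\Sigma^+}\psi_\alpha\prod_{\alpha\in\Sigma^+\cap n_k\Sigma^-}(1-\psi_\alpha)
\]
preserves every $Y_j$, and it induces on $Y_j/Y_{j-1}$ the identity if $j=k$ and zero if $j\ne k$.
Take $\epsilon_k=\delta^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retraction}~(2)]
We show by induction on $k$ that $f$ is a finite sum $\sum_lm_l\otimes\xi_l$ in which every $\widehat\xi_l$ vanishes on $G_k$.
For $k=r$ this gives $f=0$, by Lemma~\ref{lem:transform}.

Suppose that the $\widehat\xi_l$ vanish on $G_{k-1}$.
Their supports meet $G_k/B$ in compact subsets of $Bn_kB/B$.
So the functions $u\mapsto\widehat\xi_l(un_k)$ on $U^{(k)}$ are locally constant and compactly supported.
Choose $t\in S$ such that they are all right invariant under $J=t(I\cap U^{(k)})t^{-1}$.
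Let $u_1J,\dots,u_dJ$ be distinct cosets in $U^{(k)}$ which cover their supports, and put $g_j=u_jt\in B$.
Define a left $\tH$-linear endomorphism of $\tX$ by
\[
\Theta\xi=\sum_j\Phi(\xi g_j)\,\epsilon_k\,[Ig_j^{-1}].
\]
We have $(1\otimes\Theta)f=\sum_j\rho(fg_j)\epsilon_k\otimes[Ig_j^{-1}]=0$.
Hence $f=\sum_lm_l\otimes(\xi_l-\Theta\xi_l)$.
It remains to check, for $\xi=\xi_l$, that
\[
\widehat{\Theta\xi}(g)=\sum_j\Phi(\xi g_j)\,\epsilon_k\,y_{g_j^{-1}g}
\]
equals $\widehat\xi(g)$ for $g\in G_{k-1}$ and for $g=un_k$ with $u\in U^{(k)}$.

If $g\in G_{k-1}$, then $y_{g_j^{-1}g}\in Y_{k-1}$, so both are zero.
If $g=un_k$, then $g_j^{-1}g=(t^{-1}u_j^{-1}ut)\,t^{-1}n_k$.
By Lemma~\ref{lem:cells}, the $j$-th term is zero unless $u\in u_jJ$.
If $u\in u_jJ$, then $y_{g_j^{-1}g}=y_{t^{-1}n_k}$.
The operator $\Phi(\xi g_j)$ kills $Y_{k-1}$, because $\widehat\xi$ vanishes on $G_{k-1}$.
So in this case the $j$-th term is
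\[
\Phi(\xi g_j)\,y_{t^{-1}n_k}=\widehat\xi(u_jn_k)=\widehat\xi(un_k).
\]
If $u$ lies in none of the $u_jJ$, then $\widehat\xi(un_k)=0$.
This completes the induction.
\end{proof}

\section{Theorem}\label{sec:Theorem}
\begin{thm}\label{thm:main}
For every $M\in\mathcal C$, the map $m\mapsto m\otimes[I]$ is an isomorphism $M\simeq(M\otimes_\cH X)^I$.
\end{thm}
\begin{proof}
We have $\rho(m\otimes[I])=m$, so it is enough to show that $\rho$ is injective on $(M\otimes_\cH X)^I$.
Let $f$ be $I$-invariant with $\rho(f)=0$.
For any $g\in G$, Theorem~\ref{thm:retraction}~(1) gives $\rho(fg)=\sum_k\rho(fi_k)h_k=0$.
Hence $f=0$ by Theorem~\ref{thm:retraction}~(2).
\end{proof}

\begin{cor}\label{cor:all}
The functor $M\mapsto M\otimes_\cH X$ is exact on $\mathcal C$.
It is an equivalence from $\mathcal C$ to the category of representations $\pi$ which are generated by $\pi^I$ and satisfy $\pi^I\in\mathcal C$.
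A quasi-inverse is $\pi\mapsto\pi^I$.
\end{cor}
\begin{proof}
A homomorphism of representations is injective as soon as it is injective on $I$-invariants.
By the theorem, this applies to $M'\otimes_\cH X\to M\otimes_\cH X$ for $M'\subset M$ in $\mathcal C$, which proves the exactness.
It also applies to $\pi^I\otimes_\cH X\to\pi$ when $\pi^I\in\mathcal C$.
This last map is surjective if $\pi^I$ generates $\pi$.
\end{proof}

Let $\mathcal C_{\mathrm f}$ be the category of finite-dimensional modules in $\mathcal C$.
It is stable under subquotients and extensions in the category of $\cH$-modules.

\begin{cor}[Abe]\label{cor:finite}
Let $\mathcal C_{G,\mathrm f}$ be the category of representations $\pi$ of $G$ such that
\begin{itemize}
\item $\pi$ has finite length and is generated by $\pi^I$;
\item each irreducible subquotient of $\pi$ occurs in $\Ind_B^G\sigma$ for some irreducible representation $\sigma$ of $Z$.
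\end{itemize}
Then $M\mapsto M\otimes_\cH X$ and $\pi\mapsto\pi^I$ are quasi-inverse equivalences between $\mathcal C_{\mathrm f}$ and $\mathcal C_{G,\mathrm f}$.
\end{cor}
\begin{proof}
If $M\in\mathcal C_{\mathrm f}$ is simple, then $M\otimes_\cH X$ is irreducible, since any nonzero subrepresentation has nonzero $I$-invariants and hence contains $M$.
We claim that these representations are exactly the irreducible subquotients of the $\Ind_B^G\sigma$.

The algebra $R$ is a finite module over its central subalgebra $\mathcal O=C[\Lambda_S(1)]$, which is a Laurent polynomial ring.
Since $Z^1$ is a normal pro-$p$ subgroup of $Z$, the irreducible representations $\sigma$ of $Z$ are the simple $R$-modules, and they are finite-dimensional.
Realize $\Ind_B^G\sigma$ as the space of locally constant $B$-equivariant functions $G\to\sigma$, with $B$ acting on the right.
Then $(\Ind_B^G\sigma)^I=\Hom_R(Y,\sigma)$, which lies in $\mathcal C_{\mathrm f}$ by Lemma~\ref{lem:cone}~(2).
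These invariants generate $\Ind_B^G\sigma$.
Indeed, the $\overline US$-translates of the invariant functions supported on $IB=(I\cap\overline U)B$ span all functions supported in $\overline UB$, and the translates of this open set cover $G$.
By Corollary~\ref{cor:all}, the irreducible subquotients of $\Ind_B^G\sigma$ are therefore the $M\otimes_\cH X$, where $M$ runs through the composition factors of $\Hom_R(Y,\sigma)$.

To prove the claim, we must show that every simple $M\in\mathcal C_{\mathrm f}$ is such a composition factor.
By Lemma~\ref{lem:cone}~(2), $\mathcal O$ is a central subalgebra of $\tH\subset\mathcal E=\End_R(Y)$, and $\mathcal E$ is a finite $\mathcal O$-module.
The module $M$ is a quotient of $\tH/\mathfrak m\tH$ for some maximal ideal $\mathfrak m$ of $\mathcal O$.
By the Artin-Rees lemma, $\tH\cap\mathfrak m^k\mathcal E\subset\mathfrak m\tH$ for large $k$.
So $M$ is a subquotient of the right $\cH$-module $\mathcal E/\mathfrak m^k\mathcal E=\Hom_R(Y,Y/Y\mathfrak m^k)$.
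The $R$-module $Y/Y\mathfrak m^k$ has finite length and $\Hom_R(Y,\cdot)$ is exact, so the claim follows.

By the claim and the exactness in Corollary~\ref{cor:all}, we have $M\otimes_\cH X\in\mathcal C_{G,\mathrm f}$ for every $M\in\mathcal C_{\mathrm f}$.
Conversely, let $\pi\in\mathcal C_{G,\mathrm f}$.
By the claim and Theorem~\ref{thm:main}, the invariants of each irreducible subquotient of $\pi$ lie in $\mathcal C_{\mathrm f}$.
Taking invariants is left exact, so $\pi^I\in\mathcal C_{\mathrm f}$.
Thus the equivalence of Corollary~\ref{cor:all} restricts to the one stated.
\end{proof}

\end{document}
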